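\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\oA{\overline{\mathcal{A}}}
\def\F{\mathcal{F}}
\def\oM{\overline{\mathcal{M}}}
\def\ug{{\underline{g}}}
\def\jet{\operatorname{jet}}
\def\ord{\operatorname{ord}}
\def\ctop{c_{\rm top}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{example}[mydef]{Example}
\newtheorem{remark}[mydef]{Remark}
\theoremstyle{plain}
\newtheorem{myth}[mydef]{Theorem}
\newtheorem{mypr}[mydef]{Proposition}
\newtheorem{mylem}[mydef]{Lemma}

\begin{document}

\title[Intersection numbers on $\cH(2g-2)$]{Intersection numbers on $\cH(2g-2)$ and the graph of the jet map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Moduli space of curves, abelian differentials, Hodge integrals, excess intersection}
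\subjclass[2020]{14H10, 14C17, 30F30}

\begin{abstract}
In 2018 A.~Sauvaget computed the two intersection numbers that determine the volume and the Siegel--Veech constant of the stratum $\cH(2g-2)$. His proof raises the order of the zero one step at a time, by means of a general induction formula for the classes of strata of differentials.

We obtain both of his formulas from a single decomposition of the top Chern class of a jet bundle. The proof uses no intermediate strata, no strata of meromorphic differentials, and no description of the boundary of a stratum. Their role is played by the argument principle and a partial fraction expansion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Hodge bundle and the minimal stratum}

Let $g\geq 1$, and let $\oM_{g,1}$ be the moduli stack of complex stable curves $(C,x)$ of genus $g$ with one marked point. The {\em Hodge bundle} $E_g\to\oM_{g,1}$ has fiber $H^0(C,\omega_C)$, and its total space has dimension $4g-2$. The {\em minimal stratum} is the locus
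$$
\A_g=\{(C,x,\alpha)\in E_g \ :\ C \text{ is smooth},\ \alpha\neq0,\ {\rm div}(\alpha)=(2g-2)x\}.
$$
It has pure dimension $2g$. We write $\oA_g$ for its closure in $E_g$, and $\PP\oA_g$ for the corresponding locus in the bundle of lines $\PP E_g$.

\subsection{Intersection numbers on the minimal stratum}

Chow groups are taken with rational coefficients. The following classes, and their pull-backs, will appear:
\begin{itemize}
\item $\psi=c_1(\cL)$, where $\cL$ is the cotangent line at $x$;
\item $\lambda_i$, the $i$-th Chern class of the Hodge bundle;
\item $\delta_0$, the class of the divisor of curves with a non-separating node;
\item $\xi=c_1(\cO(1))$ on $\PP E_g$.
\end{itemize}
As in~\cite{Sau18}, we set
$$
a_g=(-1)^g\int_{\PP\oA_g}\xi^{2g-1},\qquad d_g=(-1)^{g-1}\int_{\PP\oA_g}\delta_0\,\xi^{2g-2}.
$$
For $g\geq2$, forgetting $x$ maps $\PP\oA_g$ birationally onto the closure of the unmarked stratum $\PP\cH(2g-2)$, so one may integrate over either space.

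\begin{remark}
These numbers give the Masur--Veech volume and the area Siegel--Veech constant of the stratum (see~\cite{Sau18,CMSZ,CMZ}):
$$
{\rm Vol}(2g-2)=\frac{2(2\pi)^{2g}}{(2g-1)!}\,a_g,\qquad c_{\rm area}(2g-2)=\frac{d_g}{4\pi^2a_g}.
$$
This interpretation plays no part in the proof.
\end{remark}

\subsection{Statement of the result}

Consider the series
$$
\F(t)=1+\sum_{g>0}(2g-1)a_gt^{2g},\quad \Delta(t)=\sum_{g>0}(2g-1)d_gt^{2g},\quad \mathcal{S}(t)=\frac{t/2}{\sin(t/2)}.
$$
Our purpose is to give a short proof of the main theorem of~\cite{Sau18}.

\begin{myth}[Sauvaget]\label{th:main}
For every $g\geq 1$,
$$
[t^{2g}]\,\mathcal{S}=\frac{1}{(2g)!}[t^{2g}]\,\F^{2g}
\qquad\text{and}\qquad
[t^{2g-2}]\,\mathcal{S}=\frac{2}{(2g-1)!}[t^{2g}]\left(\Delta\,\F^{2g-1}\right).
$$
\end{myth}

The minimal stratum lies in the zero locus of the map that sends $\alpha$ to its first $2g-2$ Taylor coefficients at $x$. This zero locus also has components of excess dimension. We dilate the graph of the map and pass to the limit. The components of the limit that contribute to our integrals turn out to be vector bundles over products of minimal strata with a space $\oM_{0,m+1}$. Together with $\oA_g$ itself, they give the terms of the binomial expansion of $\F^{2g}$.

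Besides textbook facts on intersection theory and on stable curves~\cite{Ful,Vis,ACG}, we quote two results: Mumford's relation~\eqref{mumford} and the Hodge integral~\eqref{fp}. Both are also used in~\cite{Sau18}, and neither involves strata.

\subsection{Some comments on earlier work}

The proof in~\cite{Sau18} passes through the closures of the loci where $\alpha$ has a zero of order $k$, for all $k\leq 2g-2$. Each step applies the induction formula of~\cite{Sau19}. That formula rests on the construction of spaces of stable meromorphic differentials and on a classification of the boundary components of their strata, which uses~\cite{BCGGM}. The extensions of the theorem to other strata~\cite{CMSZ} and to spin components~\cite{BPV} rely on inductions of the same kind.

The first formula, read as a statement on volumes, can also be proved by counting square-tiled surfaces~\cite{CMSZ,Yak}. To recover $a_g$ in this way one needs to know that the area metric computes $\xi^{2g-1}$, which is proved in~\cite{CMZ} on the space of multi-scale differentials.

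Several ideas below come from earlier work.
\begin{itemize}
\item The reduction to integrals of $\lambda_g$ and $\delta_0\lambda_{g-1}$, and the use of Mumford's relation to discard boundary terms, are from~\cite{Sau18}. The two formulas are combined by means of a formal parameter in~\cite{Sau25}; see also the introduction of~\cite{BPV}.
\item The limit of the graph is MacPherson's construction of the normal cone~\cite[Chapter~5]{Ful}. M\"oller and Prado~\cite{MP} derive graph sums of a similar shape from excess intersection on a different space, the double ramification locus.
\item The surgery in Lemma~\ref{lem:trans} is the breaking up of a zero of~\cite{KZ}.
\item Lemma~\ref{lem:mult} is modeled on a computation of Kazarian, Lando and Zvonkine~\cite{KLZ} for genus $0$ stable maps, made in the coordinates of~\cite{ELSV}. They reach the coefficients of Proposition~\ref{pr:K} by induction on the ramification order, and relate them to completed cycles.
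\end{itemize}
Our contribution is to determine the relevant part of the normal cone directly, through the bound on poles of Lemma~\ref{lem:poles}. This is what removes the induction and the theory behind it.

\subsection{Plan of the paper}

In Section~\ref{sec:weight} we attach a weight to cycles in vector bundles, in such a way that the weight of $\oA_g$ records both $a_g$ and $d_g$. In Section~\ref{sec:graph} we define the limit cycle and deduce Theorem~\ref{th:main} from a formula for its weight. This formula is proved in Section~\ref{sec:comp}.

\section{Cycles in vector bundles and Hodge integrals}\label{sec:weight}

\subsection{Hodge classes}

Mumford's relation~\cite[\S5]{Mum} on $\oM_{g,n}$ reads
\begin{equation}\label{mumford}
(1+\lambda_1+\dots+\lambda_g)(1-\lambda_1+\dots+(-1)^g\lambda_g)=1.
\end{equation}
Hence $\lambda_g^2=0$ for $g>0$. We also have $\delta_0\lambda_g=0$, because the residue at a non-separating node defines a trivial quotient of the Hodge bundle. Let $\eta$ be a formal variable with $\eta^2=0$, and put
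$$
\Lambda_g=\lambda_g+\eta\,\delta_0\lambda_{g-1},\qquad \Lambda_0=1.
$$
If $\zeta$ is a map that glues curves of genera $g_j$ along a tree, then
\begin{equation}\label{Lambda}
\zeta^*\Lambda_g=\prod_j\Lambda_{g_j},\qquad\text{and}\qquad \Lambda_g\lambda_g=0\ \text{ for } g>0.
\end{equation}
For the first identity, note that the Hodge bundle pulls back to the sum of the Hodge bundles of the factors, and $\delta_0$ to the sum of their classes $\delta_0$. The $j$-th of these classes kills every term of $\zeta^*\lambda_{g-1}$ except $\lambda_{g_j-1}\prod_{i\neq j}\lambda_{g_i}$.

Write $\mathcal S(t)=\sum_{g\geq0}b_gt^{2g}$. Faber and Pandharipande~\cite[Theorem~2]{FP} proved that
\begin{equation}\label{fp}
\int_{\oM_{g,1}}\lambda_g\psi^{2g-2}=b_g\qquad(g\geq1).
\end{equation}
The gluing map $\oM_{g-1,3}\to\oM_{g,1}$ has degree $2$ onto the divisor $\delta_0$. Moreover $\int_{\oM_{g-1,3}}\lambda_{g-1}\psi^{2g-2}=b_{g-1}$: this is clear for $g=1$, and follows from~\eqref{fp} and the string equation for $g>1$. Therefore
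\begin{equation}\label{hodge}
\int_{\oM_{g,1}}\Lambda_g\psi^{2g-2}=b_g+\frac{\eta}{2}\,b_{g-1}.
\end{equation}

\subsection{The weight of a cycle}

Let $\Gamma$ be a cycle in a vector bundle $W\to X$. Its class is the pull-back of a unique class $0_W^![\Gamma]$ on $X$, its intersection with the zero section~\cite[\S3.3]{Ful}. This operation is compatible with products and with proper push-forward on the base. If $\Gamma$ lies in a subbundle $W'$, then
\begin{equation}\label{sub}
0_W^![\Gamma]=\ctop(W/W')\cap 0_{W'}^![\Gamma],
\end{equation}
since $W'$ is cut out in $W$ by the tautological section of $W/W'$.

\begin{mydef}
Suppose that $X$ is $\oM_{g,1}$, or the source of a gluing map to $\oM_{g,1}$. The {\em weight} of $\Gamma$ is
$$
\langle\Gamma\rangle=\int_X\Lambda_g\cap 0_W^![\Gamma]\ \in\ \Q[\eta]/(\eta^2).
$$
\end{mydef}

\begin{mylem}\label{lem:weightA}
The weight of $\oA_g\subset E_g$ is $a_g+\eta\,d_g$.
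\end{mylem}

\begin{proof}
Write $[\PP\oA_g]=\sum_{k\geq0}\xi^k\beta_k$, where the $\beta_k$ are classes on $\oM_{g,1}$. By~\eqref{mumford}, the push-forward of $\xi^{g-1+i}$ is $(-1)^i\lambda_i$. As $\delta_0\lambda_g=0$, we get $a_g+\eta\, d_g=\int\Lambda_g\beta_0$.

On the complement of the zero section of $E_g$, the pull-back of $\cO(1)$ is trivial, so $[\oA_g]$ agrees there with the pull-back of $\beta_0$. Their difference thus comes from the zero section. By~\eqref{sub}, the class $0^!_{E_g}[\oA_g]-\beta_0$ is a multiple of $\lambda_g$, and it is killed by $\Lambda_g$.
\end{proof}

\section{The limit of the graph of the jet map}\label{sec:graph}

Set $N=2g-2$. Let $J\to\oM_{g,1}$ be the bundle of rank $N$ with fiber $H^0(\omega_C/\omega_C(-Nx))$, and let $\jet:E_g\to J$ be the restriction map. For $0\leq d\leq N$, the jets vanishing to order at least $d$ form a subbundle $J_{\geq d}$. It has a filtration with quotients $\cL^{d+1},\dots,\cL^N$, so
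\begin{equation}\label{cJ}
\ctop(J_{\geq d})=\frac{N!}{d!}\,\psi^{N-d}.
\end{equation}

\begin{mydef}
Let $G\subset(E_g\oplus J)\times\C$ be the closure of
$$
\{(\alpha,\sigma,\varepsilon)\ :\ \jet(\alpha)=\varepsilon\sigma,\ \varepsilon\neq0\}\simeq E_g\times\C^*.
$$
The {\em limit cycle} $K\subset E_g\oplus J$ is the divisor of the function $\varepsilon$ on $G$.
\end{mydef}

The cycle $K$ has pure dimension $4g-2$, and $\jet(\alpha)=0$ on it. It is rationally equivalent to the fiber $\varepsilon=1$, which is a subbundle of $E_g\oplus J$ with quotient $J$. Hence~\eqref{sub}, \eqref{cJ} and~\eqref{hodge} give
\begin{equation}\label{weightK}
\langle K\rangle=N!\left(b_g+\frac\eta2\,b_{g-1}\right).
\end{equation}
Summing over the components of $K$ will give a second expression.

\begin{mypr}\label{pr:K}
For every $g\geq1$,
$$
\langle K\rangle=\sum_{m=1}^{g}\frac{N!}{m!\,(2g-m)!}\sum_{\substack{g_1+\dots+g_m=g\\ g_j\geq1}}\ \prod_{j=1}^m(2g_j-1)\langle\oA_{g_j}\rangle .
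$$
\end{mypr}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Proposition~\ref{pr:K}]
Multiply by $2g(2g-1)$, and apply~\eqref{weightK} and Lemma~\ref{lem:weightA}. We obtain
\begin{align*}
(2g)!\left(b_g+\frac\eta2\,b_{g-1}\right)&=[t^{2g}]\sum_{m\geq1}\binom{2g}{m}(\F+\eta\Delta-1)^m\\
&=[t^{2g}](\F+\eta\Delta)^{2g}
=[t^{2g}]\left(\F^{2g}+2g\,\eta\,\Delta\F^{2g-1}\right).
\end{align*}
The coefficients of $1$ and of $\eta$ are the two formulas of the theorem.
\end{proof}

\begin{example}
In genus $1$ we find $a_1=1/24$ and $d_1=1/2$. In genus $2$ the relations are $2b_2=a_2+a_1^2/2$ and $b_1=d_2+a_1d_1$, so $a_2=1/640$ and $d_2=1/48$. These match the known values ${\rm Vol}(2)=\pi^4/120$ and $c_{\rm area}(2)=10/(3\pi^2)$.
\end{example}

\section{Components of the limit cycle}\label{sec:comp}

This section contains the proof of Proposition~\ref{pr:K}. We sort the components of $K$ according to whether, at a general point, $\alpha$ vanishes identically near $x$.

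\subsection{The main components}

The sheaf $\omega_C$ of a curve in $\oM_{g,1}$ has total degree $2g-2$ and non-negative degree on each component. Thus
\begin{equation}\label{order}
\ord_x\alpha\leq 2g-2\quad\text{unless $\alpha$ vanishes identically near $x$.}
\end{equation}
Let $\A_g^+\subset E_g$ be the locus where $\ord_x\alpha=2g-2$, nodal curves being allowed.

\begin{mylem}\label{lem:trans}
Along $\A_g^+$, the $N$ equations $\jet(\alpha)=0$ have independent differentials. Moreover $\A_g$ is dense in $\A_g^+$.
\end{mylem}

\begin{proof}
Choose a coordinate $w$ at $x$ such that $\alpha=d(w^{N+1})$. For small $c\in\C^N$, the relation
$$
w^{N+1}=v^{N+1}+c_Nv^N+\dots+c_1v
$$
defines a coordinate $v$, close to $w$, on a fixed annulus around $x$. Use it to replace a disc around $x$ by a disc of the $v$-line, marked at $v=0$. The form $\alpha$ extends to the new disc, with jet $d(c_1v+\dots+c_Nv^N)$. This family proves the first claim.

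No node is smoothed in this family, so the equations remain independent over each boundary stratum of $\oM_{g,1}$. Hence the nodal curves have positive codimension in $\A_g^+$.
\end{proof}

Near a point of $K$ with $\alpha\in\A_g^+$, the equations $\jet(\alpha)=\varepsilon\sigma$ therefore define a smooth family over the $\varepsilon$-line, and $\sigma$ is arbitrary on the fiber $\varepsilon=0$. So the components of $K$ on which $\alpha$ is generically non-zero near $x$ add up to $\oA_g\times_{\oM_{g,1}}J$, with multiplicity one. Their weight is $\langle\oA_g\rangle$. This is the term $m=1$ of Proposition~\ref{pr:K}.

\subsection{Jets of rational functions}

Let $\ug=(g_1,\dots,g_m)$ be a vector of $m\geq2$ positive integers with sum $g$. The gluing map
$$
\zeta_\ug:\ \oM_{0,m+1}\times\prod_{j=1}^m\oM_{g_j,1}\longrightarrow\oM_{g,1}
$$
attaches curves $(C_j,y_j)$ to a curve $(C_0,x,y_1,\dots,y_m)$ of genus $0$. We have $\zeta_\ug^*E_g=\bigoplus E_{g_j}$, while the pull-backs of $J$ and $\psi$ come from $\oM_{0,m+1}$.

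Locally on $\oM_{0,m+1}$, choose a function $z\in H^0(C_0,\cO(x))$ with a pole at $x$. It is unique up to an affine transformation. It is a coordinate on the component $R$ that contains $x$, and it is constant on the other components. Put $z_j=z(y_j)$; some of these numbers may coincide if $C_0$ is nodal.

\begin{mydef}
Let $P=(p_1,\dots,p_m)$ be a vector of positive integers with sum $|P|\leq N$. We let $V_P\subset J$ be the space of the jets at $x$ of the forms $dh$, where
$$
h=\frac{Q(z)}{\prod_j(z-z_j)^{p_j}},\qquad Q\in\C[z],\quad \deg Q<|P|.
$$
\end{mydef}

The order of $dh$ at $x$ is $|P|-1-\deg Q$. Consequently $V_P$ is a subbundle of rank $|P|$ over the whole of $\oM_{0,m+1}$, and
\begin{equation}\label{split}
J=V_P\oplus J_{\geq|P|}.
\end{equation}

The next lemma is the heart of the proof. In its statement, \eqref{order} ensures that $p_j\leq2g_j-1$, so that $|P|\leq 2g-m\leq N$.

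\begin{mylem}\label{lem:poles}
Let $(\alpha,\sigma)$ be a point of $K$ over a curve $C_0\cup C_1\cup\dots\cup C_m$ as above. If $\alpha|_{C_j}$ has finite order $p_j-1$ at $y_j$ for all $j\geq 1$, then $\sigma\in V_P$.
\end{mylem}

\begin{proof}
Choose a holomorphic arc $s\mapsto(\alpha_s,\sigma_s,\varepsilon_s)$ in $G$ through the given point, such that for $s\neq0$ the curve is smooth and $\varepsilon_s\neq0$. Let $\mathcal C$ be the total space of this family of curves.

Near each point of $C_0$, the forms $\alpha_s$ have a fiberwise primitive that is holomorphic on $\mathcal C$. Indeed, at a node $uv=s^k$, the only obstruction to termwise integration is the period on the vanishing cycle, and this period is zero because the cycle is separating. Since $C_0$ is simply connected, the primitives patch to a holomorphic function $f$ on a neighborhood of $C_0$ in $\mathcal C$, vanishing along the marked section. Then $f=0$ on $C_0$, and $f|_{C_j}$ has a zero of order $p_j$ at $y_j$.

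Let $a$ be the order of vanishing of $f$ along $R$. The restriction $h=(s^{-a}f)|_R$ is a non-zero rational function. It vanishes at $x$ and is holomorphic away from the nodes.

Let $q$ be a node on $R$. Draw a small circle around $q$ in $R$, and a small circle around $y_j$ in $C_j$ for each $j$ with $z_j=z(q)$. In a nearby smooth fiber, these circles bound a region on which $f$ is holomorphic. By the argument principle, the number of zeros of $f$ in this region is
$$
\ord_qh+\sum_{j\,:\,z_j=z(q)}p_j .
$$
This number is non-negative for every $q$. Hence $h\prod_j(z-z_j)^{p_j}$ is a non-zero polynomial of degree less than $|P|$, and $\jet(dh)$ is a non-zero vector of $V_P$. Finally, $\sigma_s$ is a multiple of $\jet(s^{-a}\alpha_s)$, which tends to $\jet(dh)$. So $\sigma$ is a multiple of $\jet(dh)$.
\end{proof}

\subsection{Vanishing of weights}

For $P=(2g_1-1,\dots,2g_m-1)$, we set
$$
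K_\ug=V_P\times\prod_{j=1}^m\oA_{g_j}\ \subset\ \zeta_\ug^*(E_g\oplus J).
$$
This cycle has dimension $(m-2)+(2g-m)+2g=4g-2$. Using~\eqref{Lambda}, \eqref{sub}, \eqref{cJ}, \eqref{split} and $\int_{\oM_{0,m+1}}\psi^{m-2}=1$, we find
\begin{equation}\label{weightKg}
\langle K_\ug\rangle=\frac{N!}{(2g-m)!}\prod_{j=1}^m\langle\oA_{g_j}\rangle.
\end{equation}

\begin{mylem}\label{lem:vanish}
Let $\Gamma$ be an irreducible component of $K$ on which $\alpha$ vanishes identically near $x$. If $\langle\Gamma\rangle\neq0$, then $\Gamma$ is the image of a component of some $K_\ug$.
\end{mylem}

\begin{proof}
At a general point of $\Gamma$, let $C_0$ be the largest connected subcurve containing $x$ on which $\alpha$ vanishes. Let $C_1,\dots,C_m$ be the connected components of the closure of its complement. Denote by $g_j$ the arithmetic genus of $C_j$, and by $e\geq m$ the number of nodes joining $C_0$ to the other $C_j$. Let $\zeta$ be the corresponding gluing map. It is finite, so this decomposition of the general curve determines an irreducible cycle $\Gamma'\subset\zeta^*(E_g\oplus J)$ that maps finitely onto $\Gamma$. In particular $\langle\Gamma'\rangle\neq0$.

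The residues at the $e$ nodes give an exact sequence
$$
0\longrightarrow\bigoplus_{j=0}^mE_{g_j}\longrightarrow\zeta^*E_g\longrightarrow\cO^{\oplus(e-m)}\longrightarrow0,
$$
where $E_{g_j}$ is the Hodge bundle of the $j$-th factor. On $\Gamma'$, the form $\alpha$ lies in the subbundle $\bigoplus_{j\geq1}E_{g_j}$. The top Chern class of the quotient by this subbundle is $0$ if $e>m$, and $\lambda_{g_0}$ if $e=m$. By~\eqref{sub} and~\eqref{Lambda}, we must have $e=m$ and $g_0=0$. Stability then forces $m\geq2$ and $g_j\geq1$ for $j\geq 1$, so $\zeta=\zeta_\ug$.

By maximality of $C_0$, the form $\alpha|_{C_j}$ has a finite order $p_j-1$ at $y_j$ at a general point of $\Gamma'$. Lemma~\ref{lem:poles} shows that $\Gamma'$ lies in the subbundle $\zeta^*E_g\oplus V_P$. By~\eqref{sub}, \eqref{split} and~\eqref{cJ}, the class $0^![\Gamma']$ is a multiple of $\psi^{N-|P|}$. But $\psi^{m-1}=0$ on $\oM_{0,m+1}$, so $|P|\geq2g-m$. Since $p_j\leq2g_j-1$, this means that $p_j=2g_j-1$ for all $j$.

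Thus $\alpha|_{C_j}$ lies generically in $\A_{g_j}^+$, which is contained in $\oA_{g_j}$ by Lemma~\ref{lem:trans}. Hence $\Gamma'\subset K_\ug$, and both have dimension $4g-2$.
\end{proof}

\subsection{Multiplicities}

From now on $p_j=2g_j-1$.

\begin{mylem}\label{lem:mult}
The image of each component of $K_\ug$ is a component of $K$, of multiplicity $p_1\cdots p_m$.
\end{mylem}

\begin{proof}
We work near the image of a general point of the component. There $C_0$ is smooth, $\alpha|_{C_j}\in\A_{g_j}$, and $\sigma=\jet(dh)$, where $h$ has a pole of order exactly $p_j$ at each $z_j$.

We use the usual plumbing chart of $\oM_{g,1}$ (see~\cite[Chapter~XI]{ACG}). The pointed curves $C_0,\dots,C_m$ vary in their Kuranishi families, $w_j$ is a coordinate on $C_j$ centered at $y_j$, and the $j$-th node is replaced by the neck
$$
w_j(z-z_j)=t_j.
$$
Integration along a fixed circle $|w_j|=\rho$ defines holomorphic functions on $E_g$:
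$$
c_{j,n}=\frac{1}{2\pi i\,n}\oint w_j^{-n}\alpha\qquad(n\geq1).
$$
For $t=0$ we have $\alpha|_{C_j}=d\big(\sum_n c_{j,n}w_j^n\big)$. Thus $c_{j,p_j}$ is a unit. By Lemma~\ref{lem:trans}, the functions $t_j$ and $c_{j,n}$ with $n<p_j$ have independent differentials, and they cut out $\oM_{0,m+1}\times\prod\A_{g_j}$.

When all $t_j$ are non-zero, $\alpha$ has a primitive on the $z$-sphere with $m$ holes, because the necks are separating. Up to a constant, this primitive is the sum of the principal parts of its Laurent series around the holes, that is, $\sum_{j,n}c_{j,n}t_j^n(z-z_j)^{-n}$. Let $v_{j,n}$ be the jet at $x$ of $d\big((z-z_j)^{-n}\big)$; it is zero for $n>N$. Absorbing the terms with $n>p_j$ into the term $n=p_j$, we get
$$
\jet(\alpha)=\sum_{j=1}^m\sum_{n=1}^{p_j}c_{j,n}t_j^n\,e_{j,n},
$$
where
$$
e_{j,n}=v_{j,n}\ \text{ for } n<p_j,\qquad
e_{j,p_j}=\sum_{n=p_j}^N\frac{c_{j,n}}{c_{j,p_j}}\,t_j^{\,n-p_j}v_{j,n}.
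$$
By continuity this identity holds for all $t$. For $t=0$, the $e_{j,n}$ are the partial fraction basis of $V_P$. Hence they span a subbundle $\widetilde V$ of the pull-back of $J$ to our chart of $E_g$.

For $\varepsilon\neq0$, the equation $\jet(\alpha)=\varepsilon\sigma$ now says that $\sigma=\sum r_{j,n}e_{j,n}$ lies in $\widetilde V$ and that
$$
c_{j,n}t_j^n=\varepsilon\,r_{j,n}\qquad(1\leq n\leq p_j).
$$
Near our point of $\widetilde V$, the coordinate $r_{j,p_j}$ is a unit, and so is $u_j=c_{j,p_j}/r_{j,p_j}$. The equation with $n=p_j$ reads $u_jt_j^{p_j}=\varepsilon$. In particular $t_j\neq0$, and we may divide the other equations by $t_j^n$. Setting
$$
\tau_j=u_j^{1/p_j}t_j,\qquad \tilde c_{j,n}=c_{j,n}-u_jr_{j,n}t_j^{\,p_j-n}\quad(n<p_j),
$$
we arrive at the equivalent system
$$
\tilde c_{j,n}=0,\qquad \tau_1^{p_1}=\dots=\tau_m^{p_m}=\varepsilon .
$$
The functions $\tau_j,\tilde c_{j,n}$ generate the same ideal as the functions $t_j,c_{j,n}$ ($n<p_j$). So they are part of a coordinate system on $\widetilde V$, and they cut out $K_\ug$. The system defines a flat family over the $\varepsilon$-line, hence it defines $G$ near our point. Its fiber at $\varepsilon=0$ is $K_\ug$ with multiplicity $p_1\cdots p_m$.
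\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{pr:K}]
Consider a general point of the image of some $K_\ug$. It determines $C_0$, which is the irreducible component containing $x$, and it determines the curves $C_1,\dots,C_m$ up to their $m!$ numberings. So the disjoint union of the $K_\ug$, over all $\ug$ of length $m$, has degree $m!$ over its image. By Lemmas~\ref{lem:trans}, \ref{lem:vanish} and~\ref{lem:mult},
$$
\langle K\rangle=\langle\oA_g\rangle+\sum_{m\geq2}\frac1{m!}\sum_{g_1+\dots+g_m=g}\Big(\prod_{j=1}^m(2g_j-1)\Big)\langle K_\ug\rangle .
$$
Substituting~\eqref{weightKg} gives the proposition.
\end{proof}

\end{document}
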